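\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newenvironment{main}[1]{\par\medskip\noindent{\bf #1.}\itshape}{\par\medskip}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\begin{document}
\title{Irreducible Products of Characters in Finite Groups of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isaacs conjectured that a finite solvable group is cyclic if it has two faithful
irreducible characters whose product is irreducible. We prove this for all groups of odd
order, and more generally whenever the Fitting subgroup has odd index. The result also
holds for Brauer characters. The main step is to show that a nontrivial irreducible linear
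group of odd order is never the product of the stabilizers of two nonzero vectors. For
this we introduce \emph{neutral} Weil modules, defined by reducing a symplectic module to
an anisotropic one. Applications to primitive permutation groups and monomial modules are given.
\end{abstract}

\section{Introduction}
Let $G$ be a finite group and let $\alpha,\beta\in\Irr(G)$ be faithful. The product
$\alpha\beta$ can be irreducible without $\alpha$ and $\beta$ being linear, as happens in
$\mathrm{SL}_2(5)$ for the two characters of degree $2$. Isaacs~\cite{I2000} proposed that
solvable groups behave differently.

\begin{main}{Conjecture (Isaacs)}
If a finite solvable group has two faithful irreducible characters whose product is
irreducible, then it is cyclic.
\end{main}

He verified this under restrictions on the normal structure of the group, such as small
Fitting height. Adan-Bante, Loukaki and Moret\'o~\cite{ALM} extended the conjecture to
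homogeneous products and proved the extension for $p$-groups. As far as we know, Isaacs'
conjecture has remained open for groups of odd order. The purpose of this paper is to
settle that case, with no bound on the Fitting height or on the $p$-lengths.

\begin{main}{Theorem A}
Let $G$ be a finite group such that $|G:F(G)|$ is odd, and let $k$ be an algebraically
closed field. If $V_1$ and $V_2$ are faithful simple $kG$-modules and $V_1\otimes V_2$ is
simple, then $G$ is cyclic. In particular, Isaacs' conjecture holds for groups of odd order.
\end{main}

As in~\cite{I2000}, Clifford theory for a minimal normal subgroup leads to a question on
factorizations of linear groups. Theorem A will follow from the next result.

\begin{main}{Theorem B}
Let $G$ be a group of odd order and let $V$ be a nontrivial simple $G$-module over any
field. If $x,y\in V$ are nonzero, then $G\neq C_G(x)C_G(y)$.
\end{main}

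We remark that Theorem B is easy when the characteristic does not divide $|G|$. In that
case $C_G(y)$ also fixes a nonzero linear form $f$. If $G=C_G(x)C_G(y)$, then $f$ is
constant on the orbit of $x$. This orbit spans $V$, so $f$ is $G$-invariant, which is
impossible. In the modular case a subgroup may fix a nonzero vector but no nonzero linear
form, even in a simple module for a group of odd order (see Section~6).

Over $\mathbb C$, any line in a simple module has a conjugate that is not orthogonal to a
second given line. The crucial step is the following substitute for this fact, valid in
every characteristic. A \emph{line} is a subspace of dimension one.

\begin{main}{Theorem C}
Let $G$ be a group of odd order, let $k$ be algebraically closed, and let $L_1,L_2$ be
lines in a simple $kG$-module. Then there exists $g\in G$ such that every element
stabilizing both $L_1$ and $gL_2$ acts on these two lines by the same scalar.
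\end{main}

Theorem C does not lend itself to a direct induction, because passing through an
extraspecial normal subgroup turns a line into a Weil representation. We therefore prove a
version for Weil representations. These are simplified by reducing along isotropic
submodules until the symplectic module becomes anisotropic, a technique familiar from Dade's
work on monomial characters~\cite{D}. We call a Weil module neutral if some such reduction
ends in a certain way, and the main point is that the first step of the reduction can be
chosen freely (Theorem~\ref{choice}).

Oddness is used essentially, and we make no claim about arbitrary solvable groups. Besides
the Feit--Thompson theorem, we need the following results of Gluck~\cite{Gl} and
Espuelas~\cite{E1,E2}.

\begin{thm}[Gluck]\label{gluck}
In a permutation group of odd order, some subset of the points has trivial setwise stabilizer.
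\end{thm}

\begin{thm}[Espuelas]\label{esp}
Let a group $X$ of odd order act faithfully and irreducibly on a finite vector space $W$ of
odd characteristic. Then $X$ has at least two regular orbits on $W$ in each of the
following cases.

{\rm(1)} $X$ preserves a nondegenerate alternating form on $W$.

{\rm(2)} $W$ is quasi-primitive and $F(X)$ is not cyclic.
\end{thm}

The paper is arranged as follows. Section 2 defines neutral Weil modules, and Section 3
shows that neutrality passes to subgroups. Theorem C is proved in Section 4, and Theorems A
and B in Section 5. Section 6 contains an example and Section 7 some applications.
Modules are finite-dimensional left modules, and $k$ is algebraically closed unless
otherwise stated. Our reference for solvable linear groups is~\cite{MW}.

\section{Weil modules}
We begin with a standard fact.

\begin{lem}\label{affine}
Let $D$ be a solvable group of affine transformations of a finite $\mathbb F_r$-space.

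{\rm(1)} Suppose that the linear action of $D$ is faithful and completely reducible, and
that $F(D)$ fixes no nonzero vector in this action. Then $D$ fixes a point.

{\rm(2)} Suppose that the linear action is irreducible. Then either $D$ fixes a point, or
$D$ contains all translations. In the latter case $D$ is primitive, and the translations
form its only nontrivial abelian normal subgroup.
\end{lem}
\begin{proof}
In (1), $F(D)$ is an $r'$-group, so it has a fixed point, and this point is unique. In (2),
the translations in $D$ form a submodule. If it is zero and $D\ne1$, apply (1). Otherwise
it is a regular, self-centralizing, minimal normal subgroup, and the rest follows.
\end{proof}

Let $D$ be a group of odd order. A \emph{Weil module} for $D$ is a $kD$-module $N$ together
with an irreducible subgroup $E$ of $\GL(N)$, containing $k^\times$ and normalized by $D$,
such that $U=E/k^\times$ is a finite abelian group whose exponent is odd, square-free and
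prime to the characteristic of $k$. Commutation gives a nondegenerate $D$-invariant
alternating form on $U$, and $\dim N=|U|^{1/2}$. We write $U$ additively and call its
$D$-invariant subgroups \emph{submodules}. A one-dimensional module is a Weil module with $U=0$.

We call $U$ \emph{anisotropic} if it has no nonzero isotropic submodule. In that case every
submodule is nondegenerate, $U$ is an orthogonal sum of simple submodules, and $C_U(D)=0$.
We will use three basic constructions.

\medskip
(W1) Restrictions, duals and tensor products of Weil modules are Weil modules. Conversely,
a decomposition $U=U_1\perp U_2$ into submodules gives $N=N_1\otimes N_2$, with $D$ acting
projectively on the factors. Since $\dim N_1$ is odd, these actions become linear on a
central extension of $D$ of odd order. We pass to such extensions without comment, as this
affects none of the notions below.

(W2) By Schur's lemma $C_D(U)$ acts on $N$ by elements of $E$. This gives a $D$-equivariant
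homomorphism $\tau:C_D(U)\to U$, whose kernel consists of the elements acting as scalars.
A commutator $[c,c']$ of elements of $C_D(U)$ acts as the scalar given by the form on
$\tau(c),\tau(c')$.

(W3) Let $B$ be an isotropic submodule of $U$. Its preimage in $E$ is abelian, and we call
its eigenspaces in $N$ the \emph{$B$-blocks}. They form an affine space over the dual $B^*$,
on which $D$ acts affinely. Each block is a Weil module for its stabilizer in $D$, with
associated module $B^\perp/B$. Passing to a block and its stabilizer is called a
\emph{reduction}.

\begin{defn}\rm
A Weil module $N$ for $D$ is \emph{neutral} if some finite, possibly empty, sequence of
reductions leads to a Weil module $N_0$ for a subgroup $D_0$, such that the associated
module $U_0$ is anisotropic and $C_{D_0}(U_0)$ acts trivially on $N_0$.
\end{defn}

Note that $N$ is neutral as soon as one of its blocks is. If $U$ is anisotropic, then $N$
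is neutral exactly when $C_D(U)$ acts trivially.

\begin{lem}\label{basic}
Let $N$ be a Weil module for $D$.

{\rm(1)} If $N$ is neutral, then every element acting as a scalar acts trivially.

{\rm(2)} If $D$ fixes a nonzero vector or a nonzero linear form on $N$, then $N$ is neutral.
\end{lem}
\begin{proof}
An element acting as a scalar lies in $C_{D_0}(U_0)$, which gives (1). In (2), a fixed
vector or form has a nonzero component on some block, and this component is fixed by the
stabilizer of the block. So we may assume that $U$ is anisotropic. Commutators in $C_D(U)$
act as scalars, hence trivially. By (W2) the image of $\tau$ is isotropic, and so it is
zero. Thus $C_D(U)$ acts by scalars, hence trivially.
\end{proof}

\section{Restrictions of anisotropic Weil modules}
Until Theorem~\ref{restrict} we take $k=\mathbb C$. Let $r$ be an odd prime and let $U$ be
a symplectic $\mathbb F_r$-space. The Weil representation $\Psi$ of $\Sp(U)$ is a Weil
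module in our sense (see~\cite{Ge,I1973}). For every subgroup of $\Sp(U)$, the product
$\Psi\overline\Psi$ is the permutation character on $U$, so that
$|\Psi(g)|=|C_U(g)|^{1/2}$. The normalizer of $E$, taken modulo scalars, is $U\rtimes\Sp(U)$.

\begin{lem}\label{prim}
Let $X\le\Sp(W)$ be irreducible of odd order, and suppose that $X$ permutes the summands of
no proper orthogonal decomposition of $W$. Then one of the following holds.

{\rm(1)} $W$ is the additive group of a field $K$ of order $s^2$, on which $X$ acts
semilinearly. The subgroup $T\le K^\times$ of order $s+1$ lies in $\Sp(W)$, and
$X\cap K^\times\le T$ is irreducible on $W$.

{\rm(2)} $\Psi_X$ contains twice the regular representation of $X$.
\end{lem}
\begin{proof}
A normal subgroup of $X$ has an odd number of homogeneous components on $W$. Duality
therefore fixes one of them, and hence all. So they are mutually orthogonal, and it follows
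that $W$ is quasi-primitive.

We use the structure theory in \cite[Corollary 1.10 and Lemma 2.2]{MW}. Put $F=F(X)$,
$Z=Z(F)$, $C=C_X(Z)$ and $|F:Z|=e^2$. Then $Z$ is cyclic, every prime divisor of $e$
divides $|Z|$, and $F/Z$ is a direct product of nondegenerate symplectic chief factors of
$X$. The group $C/F$ acts faithfully on $F/Z$. The algebra $K=\mathbb F_r[Z]$ is a field,
on which taking adjoints induces an automorphism inverting $Z$. Hence $|K|=s^2$, the group
$T$ preserves the form, and $|Z|$ divides $(s+1)/2$. If $e=1$, then $\dim_KW=1$ and (1) holds.

Suppose that $e>1$. Put $n=\dim_KW\ge e$, so that $\Psi(1)=s^n$. The index $f=|X:C|$ is the
order of a group of automorphisms of $K$. Being odd, it divides $\log_rs$. It suffices to
find $\theta$ with $s^{\theta n}\ge25$ such that
$$|\Psi(g)|\le s^{\theta n}\quad(1\ne g\in X),\qquad |X|\le\tfrac9{10}\,s^{(1-\theta)e}.\eqno(3.1)$$
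Indeed, the multiplicity of any $\chi\in\Irr(X)$ in $\Psi$ is then at least
$\chi(1)(s^n-|X|s^{\theta n})/|X|\ge2\chi(1)$.

If $g\notin C$, then $g$ induces an automorphism of $K$ of order at least $3$, and
$|\Psi(g)|\le s^{n/3}$. For $g\in C$ we have $|\Psi(g)|=s^d$ with $d=\dim_KC_W(g)$. If
$1\neq g\in Z$, then $d=0$. If $g\in F\setminus Z$, then $F$ moves $C_W(g)$ to at least
three distinct eigenspaces of $g$, so $d\le n/3$. If $g\in C\setminus F$, choose $u\in F$
with $[g,u]\notin Z$. Since $C_W(g)\cap C_W(g^u)\le C_W([g,u])$, we get $d\le2n/3$.

\emph{The case $e\ge11$.} Take $\theta=2/3$. By the parity argument at the start of the
proof, the simple $C$-submodules of $F/Z$ are self-dual. The nontrivial ones are
symplectic, as $|C|$ is odd. Theorem~\ref{esp}(1) gives $|C:F|\le e^2/2$, and so
$$|X|\le\tfrac14(s+1)e^4\log_3s.$$
Now $s$ is an odd prime power congruent to $-1$ modulo each prime divisor of $e$. Thus
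$s\ge43$ if $e=11$, $s\ge25$ if $13\le e\le23$, $s\ge9$ if $e=25$, and $s\ge5$ always. The
displayed bound is at most $\frac9{10}s^{e/3}$ for $(e,s)=(11,43)$, $(13,25)$, $(25,9)$ and
$(27,5)$, and this persists when $e$ or $s$ increases. So (3.1) holds.

\emph{The case $e\le9$.} An irreducible linear group of odd order and of degree $2$ or $4$
over a finite field is cyclic. Consequently $F/Z$ has no chief factor of order $3^2$ or
$7^2$. So $e$ is $5$ or $9$, and $X$ induces on $F/Z$ a fixed-point-free group of order
$\ell=3$ or $\ell=5$, respectively.

Let $g\in C\setminus F$. We use the count of Hall and Higman~\cite{HH}. Over the algebraic
closure of $K$, each composition factor of $W$ for $F\langle g\rangle$ has dimension $e$.
On it, $g^\ell$ is a scalar and the commuting algebra of $g$ has dimension
$1+(e^2-1)/\ell$. Consider the multiplicities of the eigenvalues of $g$ or, if $\ell=r$,
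the parts of the conjugate of its Jordan type. These are at most $\ell$ numbers with sum
$e$ and sum of squares $1+(e^2-1)/\ell$, so none exceeds $2$. Hence $d\le2n/e$.

For $e=5$ take $\theta=2/5$. Here $|X|\le75f(s+1)/2$, and either $s=9$ and $f=1$, or
$s\ge19$. For $e=9$ take $\theta=1/3$. Here $|X|\le405f(s+1)/2$ and $s\ge5$. In both cases
(3.1) holds.
\end{proof}

The next definition records what we need to know about the constituents of a Weil module.

\begin{defn}\rm
A complex Weil module $N$ for $D$ is \emph{rich} if there exist a normal subgroup
$A\ge C_D(U)$ of $D$, a nonzero $\mathbb CA$-module $S$, a decomposition
$U=U_1\perp\dots\perp U_m$ into nonzero $A$-submodules of prime exponent permuted by $D$,
and primes $\ell_1,\dots,\ell_m$, with the following properties.

(R1) The group $A_i$ induced by $A$ on $U_i$ is cyclic and semiregular on
$U_i\setminus\{0\}$. It is irreducible on $U_i$ if $\ell_i$ divides $|A_i|$.

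(R2) $N$ contains $\Ind_A^D(S\otimes\alpha_1\cdots\alpha_m)$ for every choice of admissible
characters $\alpha_i\in\Irr(A_i)$. Here \emph{admissible} means nontrivial on the subgroup
of order $\ell_i$, if $A_i$ has such a subgroup.
\end{defn}

An admissible character of a subgroup of $A_i$ extends to an admissible character of $A_i$.
By Mackey's formula, richness therefore passes to any subgroup $D'$ of $D$, with $A\cap D'$
in place of $A$. It is also preserved by tensoring with a linear character.

\begin{lem}\label{linear}
If $\Gamma\le\Sp(U)$ is irreducible of odd order, then $\Psi_\Gamma$ is rich.
\end{lem}
\begin{proof}
Choose an orthogonal decomposition $U=U_1\perp\dots\perp U_m$ permuted by $\Gamma$, with
$m$ maximal. The group $X$ induced on $U_1$ by its stabilizer satisfies the hypothesis of
Lemma~\ref{prim}. Up to a linear character, $\Psi_\Gamma$ is tensor induced from the Weil
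representation of $X$, since both extend the same representation of the Heisenberg group.
By Theorem~\ref{gluck}, choose $\Delta\subseteq\{1,\dots,m\}$ such that every element of
$\Gamma$ stabilizing $\Delta$ fixes each $U_i$.

In case (2) of Lemma~\ref{prim}, $\Psi_\Gamma$ contains, up to a linear character, the
permutation module on $(X\sqcup X)^m$. A point whose coordinates lie in the first copy of
$X$ exactly at the indices in $\Delta$ has trivial stabilizer. So $\Psi_\Gamma$ contains
the regular module, and we take $A=1$.

In case (1), $\Gamma$ permutes the conjugates $T_i\le\Sp(U_i)$ of $T$. Put
$A=\Gamma\cap\prod_iT_i$. The group $T$ has $s$ orbits on $K$. Thus the Weil module of
$U_1$, which has dimension $s$, is multiplicity-free for $T$ and misses exactly one
character of $T$. Twist the action of each $T_i$ so that the missing character is trivial.
Then $\Psi$ is a direct sum of lines indexed by the tuples $(\chi_i)$ of nontrivial
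characters $\chi_i\in\Irr(T_i)$. The group $\Gamma$ permutes the lines as it permutes the
tuples, and $A$ acts on the line $(\chi_i)$ by $\sigma\prod_i\chi_i$ for a fixed linear
character $\sigma$.

Choose an odd prime $\ell$ such that $T$ has an irreducible subgroup of order $\ell$. If
$s>r$ it exists by Zsigmondy's theorem, and if $s=r$ any prime dividing $|X\cap T|$ will
do. Put $\ell_i=\ell$ and $S=\sigma$. Given admissible $\alpha_i$, extend each to a
character $\chi_i$ of $T_i$ that is nontrivial on the subgroup of order $\ell$. As $|A_i|$
is odd and $|T_i|$ is even, we may arrange that $\chi_i$ has even order exactly when
$i\in\Delta$. An element of $\Gamma$ fixing $(\chi_i)$ stabilizes $\Delta$, and so fixes
each $U_i$. It centralizes the subgroups of order $\ell$, and so acts $K$-linearly on each
$U_i$. Thus the stabilizer of the line $(\chi_i)$ is $A$, and (R2) follows.
\end{proof}

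\begin{lem}\label{product}
Let $N=N_1\otimes N_2$ correspond to a decomposition $U=U'\perp U''$ into submodules.
Suppose that $N_1$ is rich, that $U''$ is anisotropic, and that $C_D(U)$ acts on $N$ by
scalars. Then $N$ is rich. In particular, a Weil module is rich if $U$ is anisotropic and
$C_D(U)$ acts by scalars.
\end{lem}
\begin{proof}
Let $A$ and $S$ be as in the definition, for $N_1$. Write $U''=W_1\perp\dots\perp W_t$ with
each $W_i$ simple. Choose $j$ such that $C_A(W_j)$ is minimal under inclusion, and let $M$
be the tensor factor belonging to $W_j$. By induction on $t$, it suffices to prove that
$N_1\otimes M$ is rich.

If $A$ centralizes $W_j$, add $W_j$ to the decomposition of $U'$ and replace $S$ by
$S\otimes M$. So assume that $[W_j,A]\ne0$. We claim that the map $\tau:C_A(W_j)\to W_j$
defined by $M$ is zero.

Put $A''=C_A(U'')$. Since $A$ acts on $U'$ as an abelian group, $[A'',A]\le C_D(U)$. Hence
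$A$ centralizes $\tau(A'')$, which forces $\tau(A'')=0$. If $\tau\ne0$, then $W_j$ is a
$D$-chief factor of $C_A(W_j)/A''$. It is therefore a $D$-chief factor of
$C_A(W_j)C_A(W_i)/C_A(W_i)$ for some $i$. Then $C_A(W_i)$ centralizes $W_j$ but does not
contain $C_A(W_j)$. This contradicts the choice of $j$ and proves the claim.

Let $\Gamma$ be the image of $D$ in $\Sp(W_j)$. By the claim, the image of $A$ in
$W_j\rtimes\Sp(W_j)$ is isomorphic to its linear part, which is a nontrivial normal
subgroup of $\Gamma$. By Lemma~\ref{affine}(1) this image fixes a point. Hence $M_A$ is
isomorphic to the Weil representation twisted by a linear character.

Apply Lemma~\ref{linear} to $\Gamma$. Let $A^*\trianglelefteq D$ be the preimage in $A$ of
the normal subgroup that it provides. Then $M_A$ contains $\Ind_{A^*}^A(\sigma\beta)$ for a
fixed linear character $\sigma$ and every product $\beta$ of admissible characters
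belonging to the summands of $W_j$. So $N_1\otimes M$ contains
$\Ind_{A^*}^D(S\otimes\sigma\alpha\beta)$ for all products $\alpha$ and $\beta$ of
admissible characters, as required. For the last assertion take $N_1$ trivial and $A=D$.
\end{proof}

\begin{lem}\label{richneutral}
If $N$ is rich and $C_D(U)$ acts trivially on $N$, then $N$ is neutral.
\end{lem}
\begin{proof}
We use induction on $|U|$, and we may assume that $U$ is not anisotropic. Call $U_i$
\emph{isolated} if it is a simple $A$-module and $C_A(U_j)\ne C_A(U_i)$ for all $j\ne i$.
Let $U_*$ be the sum of the isolated summands and $U'$ the sum of the others. Both are
$D$-submodules. Put $D_*=C_D(U_*)$, and write $N=N_*\otimes N'$ accordingly.

As an $A$-module, $U_*$ is a sum of pairwise non-isomorphic nondegenerate simple modules,
none of which occurs in $U'$. So $U_*$ is anisotropic, $C_{U_*}(A)=0$, and $U'$ has a
nonzero isotropic $D$-submodule.

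\emph{Step 1. $D_*$ fixes a nonzero vector of $N$.} The abelian group $A/C_D(U)$ embeds in
$\prod_iA_i$. So $S$ has a linear constituent $\sigma$, and $\sigma$ is a product of
characters of the groups $A_i$. Group the non-isolated summands according to the kernel
$C_A(U_i)$. If a group has just one member, then that member is reducible and all
characters of $A_i$ are admissible. If it has $h\ge2$ members, note that faithful
characters are admissible, and that every character of a cyclic group of odd order is a
product of exactly $h$ faithful ones. We can therefore choose admissible $\alpha_i$ such
that $\sigma\prod_i\alpha_i$ is trivial on $A\cap D_*$. Now (R2) and Mackey's formula give
the assertion.

\emph{Step 2. $D_*$ acts on $N_*$ by scalars.} Let $\tau:D_*\to U_*$ be the map (W2) for
$N_*$. As $[A,A]$ acts trivially on $N$, the group $A$ centralizes $\tau(A\cap D_*)$, and
so $\tau(A\cap D_*)=0$. Then $[\tau(D_*),A]=\tau([D_*,A])=0$, whence $\tau(D_*)=0$.

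\emph{Step 3.} Perform reductions along isotropic submodules of $U'$, and of the modules
that replace it, for as long as possible. At each stage choose a block containing a nonzero
vector fixed by the stabilizer of the block in $D_*$. We arrive at a module
$N_0=N_*\otimes N_0'$ for a subgroup $D_0$, with $U_0=U_*\perp U_0'$, where $U_0'$ is
anisotropic and $|U_0|<|U|$.

The group $C_0=C_{D_0}(U_0)$ lies in $D_*$, so it fixes a nonzero vector of $N_0$. Its
image under (W2) is therefore isotropic. This image lies in $U_0'$ by Step 2, so it is
zero, and $C_0$ acts trivially on $N_0$. By Step 2 and Lemma~\ref{product}, $N_*$ is rich
for $D$, and hence for $D_0$. By Lemma~\ref{product} again, $N_0$ is rich. By induction
$N_0$ is neutral, and so is $N$.
\end{proof}

We now return to an arbitrary algebraically closed field $k$.

\begin{thm}\label{restrict}
Let $N$ be a Weil module for $D$ such that $U$ is anisotropic and $C_D(U)$ acts by scalars.
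Let $D'\le D$, and let $L$ be a one-dimensional $kD'$-module. If $C_{D'}(U)$ acts trivially
on $L\otimes N$, then $L\otimes N$ is neutral for $D'$.
\end{thm}
\begin{proof}
In characteristic zero we may take $k=\mathbb C$, and Lemmas~\ref{product}
and~\ref{richneutral} apply. Suppose that $k$ has characteristic $p>0$. The elements of $E$
whose order divides the exponent of $U$ form a finite $p'$-group $E_0$ covering $U$. By the
Fong--Swan theorem, the simple $k[E_0\rtimes D]$-module $N$ lifts to characteristic zero.
Since $p\nmid\dim N$, we may choose the lift with determinant of $p'$-order. Lift $L$ to a
character of $p'$-order as well. Then $C_D(U)$ acts on the lift of $N$ by scalars of
$p'$-order, so the hypotheses hold for the lifts. Their blocks reduce modulo $p$ to the
blocks of $L\otimes N$, with the same stabilizers, and the result follows.
\end{proof}

\begin{cor}\label{subgroup}
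A neutral Weil module for $D$ is neutral for every subgroup $D'$ of $D$.
\end{cor}
\begin{proof}
The reductions leading to $N_0$ and $D_0$ are also reductions for $D'$. Apply
Theorem~\ref{restrict} to the subgroup $D_0\cap D'$ of $D_0$.
\end{proof}

\section{Proof of Theorem C}
We need to compare the stabilizers in a simple module with those in its dual.

\begin{lem}\label{dual}
Let a group $\Gamma$ of odd order act irreducibly on a finite vector space $B$ of odd
characteristic. For each $b\in B$ there exists $b'\in B^*$ with $C_\Gamma(b')\le C_\Gamma(b)$.
\end{lem}
\begin{proof}
Write $B$ as induced from a primitive module $W$, and let $X$ be the group induced on $W$
by its stabilizer. Suppose that $F(X)$ is cyclic. Then $W$ is a field on which $X$ acts by
maps $w\mapsto aw^\phi$, with $\phi$ a field automorphism. Identifying $W^*$ with $W$ by
the trace form, the dual action is $w\mapsto a^{-1}w^\phi$. So inversion, with $0\mapsto0$,
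is an equivariant bijection $W\to W^*$. It induces an equivariant bijection $B\to B^*$.

If $F(X)$ is not cyclic, then Theorem~\ref{esp}(2) gives a vector $u$ in a regular orbit of
$X$ on $W^*$. The vectors $u$ and $-u$ lie in different orbits, because $|X|$ is odd. Place
conjugates of $u$ in the summands indexed by a subset as in Theorem~\ref{gluck}, and
conjugates of $-u$ in the others. The stabilizer of the resulting vector acts trivially on $B$.
\end{proof}

\begin{thm}\label{choice}
Let $N$ be a neutral Weil module for $D$, and let $B$ be any isotropic submodule of $U$.
Then some $B$-block is neutral.
\end{thm}
\begin{proof}
We use induction on $|U|$. By reducing in stages, we may assume that $B$ is simple. Since
$N$ is neutral and $U$ is not anisotropic, some simple isotropic submodule $B'$ has a
neutral block. If $B\perp B'$, then by induction this block contains a neutral
$(B+B')$-block. The $B$-block containing the latter is then neutral.

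So assume that $B$ and $B'$ are dual under the form. Write $U=(B\oplus B')\perp U'$ and
$N=N_1\otimes N'$. Let $\mathcal B$ and $\mathcal B'$ be the sets of $B$-blocks and
$B'$-blocks of $N_1$. Each is a set of lines with direct sum $N_1$. We are given
$L'\in\mathcal B'$ such that $L'\otimes N'$ is neutral for the stabilizer $D_{L'}$. We seek
$L\in\mathcal B$ such that $L\otimes N'$ is neutral for $D_L$.

Suppose that $U'$ has a nonzero isotropic submodule $B''$. It is perpendicular to both $B'$
and $B$. The argument of the first paragraph gives a neutral $B''$-block, and then a
neutral $B$-block. So we may assume that $U'$ is anisotropic. Put
$$C'=C_D(U'),\qquad C_1=C_D(B)=C_D(B'),$$
and let $Q\le C'$ be the normal subgroup of all elements acting as scalars on $N'$. We make
two observations.

(i) $Q_{L'}$ acts trivially on $L'\otimes N'$. This is Lemma~\ref{basic}(1).

(ii) If $P\trianglelefteq D$ and $P\le C'_{L'}$, then $P\le Q$. Otherwise the image of $P$
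in $U'$ is a nonzero nondegenerate submodule. Some commutator in $P$ then acts on
$L'\otimes N'$ as a nontrivial scalar, contrary to (i).

\medskip\noindent\emph{Case 1: $Q=C'$.} Let $\sigma$ be the character by which $Q$ acts on
$N'$. By (i), summing over the $Q$-orbit of $L'$ gives a nonzero $Q$-fixed vector in
$N_1\otimes\sigma$. It has a nonzero component in some $L\in\mathcal B$. Then $Q_L$ acts
trivially on $L\otimes N'$, and Theorem~\ref{restrict} shows that $L\otimes N'$ is neutral.

In the remaining cases we assume that $Q<C'$. By (ii), $C'$ then moves $L'$.

\medskip\noindent\emph{Case 2: $C_1$ acts on $N_1$ by scalars.} By Lemma~\ref{affine}, $D$
fixes lines $L_0\in\mathcal B$ and $L_0'\in\mathcal B'$. The lifts of the elements of $B$
that act trivially on $L_0$ form a $D$-invariant copy of $B$, which permutes $\mathcal B'$
regularly. For $0\ne v\in L_0'$, the vector $\sum_{b\in B}bv$ spans $L_0$. So $D$ acts on
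$L_0$ and on $L_0'$ by the same character $\lambda$.

The line $bL_0'$ has stabilizer $C_D(b)$, which acts on it by $\lambda$. Symmetrically, the
lines in $\mathcal B$ are indexed by the elements $b'\in B'\cong B^*$, with stabilizers
$C_D(b')$ acting by $\lambda$. By Lemma~\ref{dual} there is $L\in\mathcal B$ with
$D_L\le D_{L'}$, and $L\otimes N'\cong L'\otimes N'$ for $D_L$. Now apply
Corollary~\ref{subgroup}.

\medskip\noindent\emph{Case 3: $C_1$ fixes every line in $\mathcal B'$ but does not act on
$N_1$ by scalars.} We show that this cannot occur. The map (W2) for $N_1$ takes $C_1$ onto
$B'$. Put $P=C'\cap C_1$, so that $P\le Q$ by (ii). Suppose that $P$ acts on $N_1$ by
scalars. Since $[C',C_1]\le P$, the group $C'$ centralizes $B'$. Then $C'=P\le Q$, a
contradiction.

Hence $P$ maps onto $B'$, and it acts on the different $B'$-blocks of $N$ by different
characters. By (i), $L'\otimes N'$ is the only one on which $P$ acts trivially. So $L'$ is
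$D$-invariant, although $C'$ moves it.

\medskip\noindent\emph{Case 4: $C_1$ moves some line in $\mathcal B'$.} By
Lemma~\ref{affine}(2), $D$ is primitive on $\mathcal B'$. So $C'$ is transitive on
$\mathcal B'$ and $D=C'D_{L'}$. Thus $U'$ is anisotropic for $D_{L'}$, and neutrality says
that $C'_{L'}$ acts trivially on $L'\otimes N'$. In particular $C'_{L'}\le Q<C'$. So $Q$ is
intransitive on $\mathcal B'$, and therefore fixes every line in $\mathcal B'$. It follows
that $Q=C'_{L'}$ has index $|B|$ in $C'$. Being normal in $D$, it acts trivially on all of $N$.

Since $C'/Q$ is abelian, Lemma~\ref{affine}(2) shows that $C'$ acts on $\mathcal B'$ by
translations. Thus $C'\le C_1$, and $C'$ also acts on $\mathcal B$ by translations. The
image of $C'$ in $U'$ is nonzero and nondegenerate, so some commutator in $C'$ acts on $N'$
as a nontrivial scalar. This commutator acts trivially on $N$, hence nontrivially on $N_1$.
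Therefore $C'$ does not fix every line in $\mathcal B$, and so it is transitive on
$\mathcal B$.

For any $L\in\mathcal B$ we now have $D=C'D_L$ and, by comparing indices, $C'_L=Q$. So $U'$
is anisotropic for $D_L$, and its centralizer in $D_L$ acts trivially on $L\otimes N'$.
This block is neutral, and the proof is complete.
\end{proof}

We can now prove the inductive form of Theorem C. Given homomorphisms $\rho_1:H\to\GL(V)$
and $\rho_2:K\to\GL(V)$, we let $H\times K$ act on $\End(V)$ by
$(h,h')a=\rho_1(h)a\rho_2(h')^{-1}$. We write $D_g$ for the stabilizer of the line $kg$.

\begin{thm}\label{general}
Let $X\le\GL(V)$ be irreducible of odd order, and let $\rho_1:H\to X$ and $\rho_2:K\to X$
be homomorphisms from groups of odd order. Let $M_1$ and $M_2$ be Weil modules for $H$ and
$K$ such that $\Hom_H(M_1,V)$ and $\Hom_K(M_2,V)$ are nonzero. Then there exists $g\in X$
such that $M_1^*\otimes M_2\otimes kg$ is neutral for $D_g$.
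\end{thm}
\begin{proof}
We use induction on $\dim V$. If $\dim V=1$, the module in question is the outer tensor
product of $M_1^*\otimes V$ and $M_2\otimes V^*$, for $D_g=H\times K$. Both factors are
neutral by Lemma~\ref{basic}(2). Reduce them separately. The orthogonal sum of the two
resulting anisotropic modules is anisotropic for the direct product of the two stabilizers,
since neither summand has nonzero fixed points. So the tensor product is neutral.

Let $\dim V>1$. Then $Z=Z(X)$ is the group of scalars in $X$, and we choose a chief factor
$R/Z$ of $X$. The nilpotent normal subgroup $R$ has order prime to the characteristic. We
will find $g\in X$ and a Weil module $\mathcal A$ for the stabilizer $D$ of the coset $gR$
in $H\times K$, with the following properties.

(a) Some isotropic submodule has as its blocks in $\mathcal A$ lines indexed by the cosets
$guZ$, for $u\in R$. The line indexed by $guZ$ has stabilizer $D_{gu}$, and is isomorphic
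to $kgu$ as a module for this group.

(b) $M_1^*\otimes M_2\otimes\mathcal A$ is neutral for $D$.

\noindent Theorem~\ref{choice} then shows that $M_1^*\otimes M_2\otimes kgu$ is neutral for
some $u\in R$, as required.

\medskip\noindent\emph{The case where $R$ is abelian.} Write $V=\bigoplus_\nu V_\nu$ as a
sum of weight spaces for $R$. There is more than one, and they are permuted transitively.
Replacing $\rho_2$ by an $X$-conjugate, we may assume that the images of $M_1$ and $M_2$
both project nontrivially to the same $V_\nu$. Apply induction to the image of the
stabilizer $X_\nu$ in $\GL(V_\nu)$, and to the preimages of $X_\nu$ in $H$ and $K$. This
gives an element $g\in X_\nu$.

Work in the group algebra $kX$, on which $H\times K$ acts by the same formula as on
$\End(V)$. Let $\epsilon\in kZ$ be the idempotent of the character by which $Z$ acts on
$V$, and put $\mathcal A=g\,kR\,\epsilon$. The right multiplications by $R$ and the
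operators $gu\epsilon\mapsto\mu(u)gu\epsilon$, for $\mu\in\Hom(R/Z,k^\times)$, make
$\mathcal A$ a Weil module for $D$. Each of the two families defines an isotropic
submodule. The blocks of the second are the lines $kgu\epsilon$, which gives (a). The
blocks of the first are the lines $kg\epsilon_{\nu'}$, where $\epsilon_{\nu'}$ runs over
the primitive idempotents of $kR\epsilon$.

If $(h,h')\in D$ stabilizes $kg\epsilon_\nu$, then $\rho_1(h)$ and $\rho_2(h')$ lie in
$X_\nu$. Writing $\rho_1(h)g\rho_2(h')^{-1}=gu$, we see that $(h,h')$ multiplies both
$g\epsilon_\nu$ and $g|_{V_\nu}$ by $\nu(u)$. By the choice of $g$ and
Corollary~\ref{subgroup}, the block $M_1^*\otimes M_2\otimes kg\epsilon_\nu$ is neutral.
This proves (b).

\medskip\noindent\emph{The case where $R$ is not abelian.} Here $Z(R)=Z$ and
$V=W\otimes V'$, where $R$ acts irreducibly on $W$ and trivially on $V'$. Pass to central
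extensions of odd order of $X$, $H$ and $K$ that act linearly on both factors. Then $W$ is
a Weil module, with associated module $R/Z$, and $V'$ is simple of smaller dimension.

The Weil modules $M_i\otimes W^*$ have nonzero homomorphisms to $V'$. By induction there is
$g\in X$, acting as $g'$ on $V'$, such that
$$M_1^*\otimes M_2\otimes\mathcal A,\qquad\text{where }\ \mathcal A=W\otimes W^*\otimes kg',$$
is neutral for the stabilizer of $kg'$. This stabilizer contains $D$, so (b) follows from
Corollary~\ref{subgroup}. The space $\mathcal A=\End(W)\otimes kg'$ is the span of $gR$ in
$\End(V)$, and its Weil structure is given by left and right multiplication by $R$. The
operators $a\mapsto(gvg^{-1})av^{-1}$, for $v\in R$, define an isotropic $D$-submodule
whose blocks are the lines $kgu$. This gives (a).
\end{proof}

\noindent\emph{Proof of Theorem C.}
Apply Theorem~\ref{general} to the image $X$ of $G$, taking $H$ and $K$ to be the
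stabilizers of $L_1$ and $L_2$, and $M_i=L_i$. For some $g\in G$, the one-dimensional
module $L_1^*\otimes L_2\otimes kg$ is neutral, and hence trivial, for $D_g$. If $h$
stabilizes $L_1$ and $gL_2$, then $(h,g^{-1}hg)$ lies in $D_g$ and acts trivially on $kg$.
So $h$ acts on $L_1$ and on $gL_2$ by the same scalar. \qed

\section{Proofs of Theorems A and B}
\noindent\emph{Proof of Theorem B.}
Suppose that $G=HK$, where $H=C_G(x)$ and $K=C_G(y)$. Over the algebraic closure $k$ of the
field, $V$ becomes a direct sum of Galois conjugate simple modules. Each of them has
nonzero vectors fixed by $H$ and by $K$. So we may assume that $V$ is a faithful simple
$kG$-module, that $G\neq1$, and that $G=HK$ for subgroups $H$ and $K$ fixing $x$ and $y$.
The factorization persists when $K$ is replaced by a conjugate.

Let $R$ be a minimal normal subgroup of $G$. It is abelian of order prime to the
characteristic, and its weights on $V$ are nontrivial and conjugate. After conjugating $K$
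and $y$, we may assume that $x$ and $y$ have nonzero components $x_\nu$ and $y_\nu$ in the
same weight space $V_\nu$. Apply Theorem C to the simple $G_\nu$-module $V_\nu$. After a
further conjugation by an element of $G_\nu$, every element of $G_\nu$ stabilizing
$kx_\nu$ and $ky_\nu$ acts on both by the same scalar.

Let $D=\{(h,h')\in H\times K\mid hh'^{-1}\in R\}$ act on $R$ by $u\mapsto huh'^{-1}$. This
action is transitive because $G=HK$. So the $D$-fixed vectors of $kR$ are the multiples of
the principal idempotent $\epsilon_1$.

The group $D$ also permutes the lines spanned by the primitive idempotents of $kR$. Suppose
that $(h,h')$ stabilizes $k\epsilon_\nu$. Then $h,h'\in G_\nu$, and $(h,h')$ multiplies
$\epsilon_\nu$ by $\nu(hh'^{-1})$. On the other hand, $h$ fixes $x_\nu$ and multiplies
$y_\nu$ by $\nu(hh'^{-1})$. So this scalar is $1$. Summing over the orbit of $\epsilon_\nu$
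now gives a nonzero $D$-fixed vector that is not a multiple of $\epsilon_1$. This is a
contradiction. \qed

\medskip\noindent\emph{Proof of Theorem A.}
The group $G$ is solvable, and its nilpotent normal subgroups have order prime to the
characteristic. Let $A$ be an abelian normal subgroup, and let $\lambda_i$ be a weight of
$A$ on $V_i$. The module $V_1\otimes V_2$ is the direct sum of the tensor products of
weight spaces. Since it is simple, $G$ is transitive on pairs of weights. That is,
$$G=G_{\lambda_1}G_{\lambda_2}.\eqno(5.1)$$
If $A$ is minimal normal, then $G/C_G(A)$ has odd order and acts irreducibly on
$\Hom(A,k^\times)$. Both $\lambda_i$ are nontrivial, so Theorem B shows that $A$ is central.

The centre $Z$ of $G$ is cyclic, and it acts on $V_i$ by a faithful character $\zeta_i$.
Choose $j$ prime to $|G|$ with $\zeta_2=\zeta_1^j$. Suppose that $G\ne Z$, and let $R/Z$ be
a chief factor of $G$.

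Assume first that $R$ is abelian, and let $\lambda$ be a weight of $R$ on $V_1$. By
Lemma~\ref{affine}(2), $G$ either fixes a character of $R$ lying over $\zeta_2$, or is
transitive on these characters. In the second case $\lambda^j$ is a weight on $V_2$ with
the same stabilizer as $\lambda$, and so it is $G$-invariant by (5.1). In either case $R$
has a $G$-invariant character lying over $\zeta_2$. Its kernel is normal in $G$ and meets
$Z$ trivially. Since all minimal normal subgroups are central, this character is faithful.
Hence $R\le Z$, a contradiction.

Thus $Z(R)=Z$. Let $\pi_i$ be the representation of $G$ on $V_i$, and put
$$t=\sum_{uZ\in R/Z}\pi_1(u)^{-j}\otimes\pi_2(u).$$
Each term depends only on the coset $uZ$, so $t$ commutes with $G$. The operators
$\pi_2(u)$ for distinct cosets are linearly independent, so $t$ is not a scalar. This
contradicts Schur's lemma. Therefore $G=Z$ is cyclic. \qed

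\section{An example}
We show that the averaging argument of the Introduction is not available for groups of odd
order.

Let $U=\mathbb F_{3^6}$, with its symplectic form invariant under the subgroup $T$ of order
$28$ and under $\phi:u\mapsto u^9$. Let $H\le\Sp(U)$ be the Frobenius group of order $21$
generated by $\phi$ and the subgroup of order $7$ of $T$. Let $E_0$ be the extraspecial
group of order $3^7$ and exponent $3$, and put $G=E_0\rtimes H$.

As in Lemma~\ref{linear}, the Weil representation is a sum of $27$ lines indexed by the
nontrivial characters of $T$. The element $\phi$ fixes three of them. Since
$|\Psi(\phi)|=3$, it acts on these by the same scalar, which we normalize to be $1$. The
only linear constituent of $\Psi_H$ is then the trivial character.

Let $V$ be the reduction of $\Psi$ modulo $7$, a simple $G$-module. An element of order $7$
has a commuting algebra of dimension $105$ on $V$, so its Jordan type is $(7,7,7,6)$. The
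eigenspaces of the subgroup of order $4$ of $T$ split $V_H$ into three copies of the
projective cover of the trivial module and a uniserial module of length $6$. The socle
$\varepsilon$ and the head of this last module are different. Passing to the dual if
necessary, we may assume that $\varepsilon\ne1$.

Multiply the elements of $H$ by the elements of $Z(E_0)$ that act as $\varepsilon^{-1}$.
The resulting subgroup of $G$ fixes a nonzero vector of $V$. However, it fixes no nonzero
linear form on $V$, and no nonzero vector in the complex lift of $V$.

\section{Applications}
\subsection{Products of characters}
Applying Theorem A to a quotient group gives a statement that does not assume faithfulness.

\begin{cor}
Let $G$ have odd order. Let $\alpha$ and $\beta$ be irreducible ordinary characters, or
irreducible $p$-Brauer characters, with the same kernel. If $\alpha\beta$ is irreducible,
then $\alpha$ and $\beta$ are linear.
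\end{cor}

\subsection{Primitive permutation groups}
Dolfi, Guralnick, Praeger and Spiga~\cite{DGPS} showed that a finite irreducible linear
group has no two nontrivial orbits of coprime lengths. A group is transitive on the product
of two orbits of coprime lengths, so the following is stronger for groups of odd order.

\begin{cor}
Let $G$ be a primitive permutation group of odd order that is not regular, and let $\omega$
be a point. If $\Delta_1$ and $\Delta_2$ are orbits of $G_\omega$ other than $\{\omega\}$,
then $G_\omega$ is intransitive on $\Delta_1\times\Delta_2$.
\end{cor}
\begin{proof}
As $G$ is solvable, we may identify the points with a faithful simple $G_\omega$-module,
with $\omega=0$. Transitivity would give a factorization excluded by Theorem B.
\end{proof}

\subsection{Monomial modules}
Finally, Theorem C has the following equivalent form.

\begin{cor}
Let $G$ have odd order. If two $kG$-modules, each induced from a one-dimensional module,
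have a common simple quotient, then there is a nonzero homomorphism from each to the other.
\end{cor}
\begin{proof}
Let the modules be $\Ind_H^G\lambda$ and $\Ind_K^G\mu$. The common quotient contains lines
on which $H$ and $K$ act by $\lambda$ and $\mu$. By Theorem C, $\lambda$ and some conjugate
${}^g\mu$ agree on $H\cap{}^gK$. The assertion follows from Mackey's formula.
\end{proof}

\end{document}
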